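# Nonpositive holomorphic sectional curvature on compact quotients of Lie groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $M=\Gamma\backslash G$ be a compact quotient of a Lie group with a left-invariant complex structure. We prove that every Hermitian metric on $M$ with nonpositive Chern holomorphic sectional curvature is Chern flat. The group and the dimension are arbitrary, and the metric need not be invariant. This settles the zero and negative cases of the constant holomorphic sectional curvature conjecture on all such quotients.

## 1. Introduction

Let $H$ denote the holomorphic sectional curvature of the Chern connection. A long-standing conjecture says that a compact Hermitian manifold with $H\equiv c$ is Kähler if $c\ne0$ and Chern flat if $c=0$.

The conjecture holds for surfaces [BG, ADM] and for threefolds [QT, CZ1]. Qin and Tian [QT] also proved it for $c\le0$ in Fujiki's class. However, they showed that the case $c=0$ is false in every dimension $n\ge7$.

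For compact quotients of Lie groups the problem has remained open [CZ2]. It was known for invariant metrics on the following Lie algebras:

- nilpotent algebras (Li–Zheng [LZ]);
- solvable algebras with $J$-invariant commutator (Huang–Zheng [HZ]);
- algebras with an abelian ideal of codimension two (Chen–Zheng [CZ2]);
- two-step solvable algebras (Guan–Guo [GG]).

All of these algebras are solvable. Guan and Guo also note that their theorem does not cover non-invariant metrics, because averaging does not preserve $H\equiv c$.

For $c\le 0$ we remove the restrictions on both the group and the metric, and we weaken the equation to an inequality.

**Theorem A.** *Let $G$ be a connected Lie group with a left-invariant complex structure, and let $\Gamma$ be a discrete cocompact subgroup. Every Hermitian metric on $\Gamma\backslash G$ with $H\le0$ is Chern flat. In particular, $H\equiv0$ implies Chern flatness, and $H\equiv c<0$ is impossible.*

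The main step does not need a lattice.

**Theorem B.** *A left-invariant Hermitian structure with $H\le0$ on a connected unimodular Lie group is Chern flat. More precisely, it is of diagonal type, as defined in §2.*

Unimodularity is necessary, since complex hyperbolic space is a solvable Lie group. We do not settle the case $c>0$, which the four results listed above do cover within their classes.

**Method.** We start from the idea of Vezzoni, Yang and Zheng [VYZ]. On a Hermitian Lie group the connection matrices are structure constants, so curvature conditions can be played against the Jacobi identity and the representations it defines. They used this for flat Gauduchon connections. We apply it to the condition $H\le0$, which passes to subgroups, averages and limits, and so permits induction. Tracing curvature over an invariant subspace, as in §3, also appears in [GG].

## 2. The connection as a representation

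Let $\mathfrak g$ be a real Lie algebra with a complex structure $J$ and a compatible inner product. Let $G$ be its simply connected group. Put $V=\mathfrak g^{1,0}$, so that $\mathfrak g_{\mathbb C}=V\oplus\bar V$ is a sum of two subalgebras. The Hermitian product $\langle\,,\rangle$ on $V$ is linear in its first argument. A *$J$-subalgebra* is a $J$-invariant real subalgebra.

For $X\in V$, let $A_X=\nabla_X\in\operatorname{End}V$, where $\nabla$ is the Chern connection. Then $\nabla_{\bar X}=-A_X^*$. Since the mixed torsion vanishes,
$$[X,\bar Y]=A_Y^*X-\overline{A_X^*Y}.\tag{1}$$
Thus $\bar Y\mapsto-A_Y^*$ is the adjoint representation of $\bar V$ on $\mathfrak g_{\mathbb C}/\bar V\cong V$. It is independent of the metric, and it restricts to the corresponding representation of any $J$-subalgebra.

The curvature has type $(1,1)$ and is given by
$$R(X,\bar Y)=[A_Y^*,A_X]-A_{A_Y^*X}-(A_{A_X^*Y})^*.\tag{2}$$
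Write $R(X,\bar Y,Z,\bar U)=\langle R(X,\bar Y)Z,U\rangle$. With $W=A_X^*X$,
$$H(X)|X|^4=R(X,\bar X,X,\bar X)=|A_XX|^2-|W|^2-2\operatorname{Re}\langle X,A_W^*X\rangle.\tag{3}$$

On any Hermitian manifold, a holomorphic curve $\gamma(t)$ with $\gamma'\neq0$ satisfies
$$\partial_t\partial_{\bar t}\log|\gamma'|^2=-H(\gamma')|\gamma'|^2+|(\nabla_t\gamma')^\perp|^2/|\gamma'|^2 .$$
The 2-jet of $\gamma$ at a point can be prescribed freely. Hence:

**(S)** *$H\le0$ if and only if $\log|\gamma'|^2$ is subharmonic for every holomorphic curve $\gamma$.*

In particular, $H\le0$ passes to $J$-subalgebras.

**Definition.** The Hermitian algebra $\mathfrak g$ is *of diagonal type* if:

1. all $A_X$ are diagonal in one unitary basis $(e_i)$ of $V$;
2. $[\mathfrak g,\mathfrak g]$ is $J$-invariant, and $A_Y=0$ for $Y\in[\mathfrak g,\mathfrak g]^{1,0}$.

For such an algebra, (1) gives $A_Y^*X\in[\mathfrak g,\mathfrak g]^{1,0}$. We will use three consequences.

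- $R=0$, by (2).
- $A_{e_i}^*e_i=0$. Otherwise $e_i\in[\mathfrak g,\mathfrak g]^{1,0}$, and then $A_{e_i}=0$.
- $\mathfrak g$ has no compact simple quotient. Indeed, $[\mathfrak g,\mathfrak g]$ is a complex Lie algebra by (1), so its Levi factors are complex.

**In §§3–7 we assume $H\le0$.**

## 3. A second variation inequality

Suppose $A_Y^*Y=0$. Then (3) forces $A_YY=0$, and the quartic form (3) attains its maximum $0$ at $Y$. Take its Laplacian along the line $Y+tv$:
$$R(Y,\bar Y,v,\bar v)+R(v,\bar v,Y,\bar Y)+2\operatorname{Re}R(v,\bar Y,Y,\bar v)\le0 .$$
By (2), this reads
$$\begin{aligned}0\ge{}&|A_Yv+A_vY|^2-|A_Y^*v|^2-|A_v^*Y|^2\\&-2\operatorname{Re}\Big(\langle A_{A_Y^*v}Y,v\rangle+\langle (A_{A_v^*Y})^*Y,v\rangle+\langle A_{A_v^*v}Y,Y\rangle\Big).\end{aligned}\tag{4}$$

Call a subspace $F\subset V$ *admissible* if:

- $A_X^*F\subset F$ for all $X\in V$;
- $F$ has a unitary basis $(e_i)$ with $A_{e_i}^*e_i=0$;
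- $A_YY\in F$ for all $Y\in F$.

Then $N=F^\perp$ is invariant under all $A_X$. For $v\in N$ define
$$z_iv=A_{e_i}v,\qquad w_iv=(A_ve_i)^N,\qquad b_{ij}(v)=\langle A_{e_i}e_j,v\rangle,$$
$$\Theta_F(v)=-2\operatorname{Re}\sum_i\langle A_{A_v^*v}e_i,e_i\rangle .$$
Here $z_i,w_i\in\operatorname{End}N$, and $b_{ij}=-b_{ji}$ by the third condition. Put $|b(v)|^2=\sum_{i,j}|b_{ij}(v)|^2$.

**Lemma 1.** *If $F$ is admissible and $v\in N$, then*
$$\Theta_F(v)+|b(v)|^2+\sum_i\Big(|(z_i+w_i)v|^2-|z_i^*v|^2-2\operatorname{Re}\langle w_iz_i^*v,v\rangle\Big)\le0.\tag{5}$$
*If moreover $\Theta_F=0$, then $A_XF\subset F$ for all $X\in V$.*

*Proof.* Sum (4) over $Y=e_i$. The middle term in its second line vanishes because $F\perp v$. The sums $\sum|(A_ve_i)^F|^2$ and $\sum|A_v^*e_i|^2$ cancel. Finally,
$$A_{e_i}^*v=z_i^*v+\sum_j\overline{b_{ij}(v)}\,e_j .$$
The $F$-components of these vectors contribute $-|b|^2-2\operatorname{Re}\sum\bar b_{ij}b_{ji}=|b|^2$. This proves (5).

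Now sum (5) over a unitary basis of $N$. The last sum becomes $\sum_i\|w_i\|^2$. So $\Theta_F=0$ forces $b=0$ and all $w_i=0$, which is the second assertion. ∎

**Lemma 2.** *Suppose the operators $A_X^*$ preserve a full flag of $V$, and $A_{A_v^*v}$ has purely imaginary eigenvalues for every $v\in V$. Then $\mathfrak g$ is of diagonal type.*

*Proof.* Take a unitary basis $(e_j)$ adapted to the flag, and put $\lambda_j(X)=\langle A_Xe_j,e_j\rangle$. The hypothesis says $\operatorname{Re}\lambda_j(A_v^*v)=0$.

Suppose the lines $\mathbb Ce_1,\dots,\mathbb Ce_{j-1}$ are invariant under all $A_X$. Then $F=\mathbb Ce_j$ is invariant under all $A_X^*$. Taking $v=e_j$ gives $|\lambda_j(e_j)|^2=0$. So $A_{e_j}^*e_j=0$, and $A_{e_j}e_j=0$ by (3). Thus $F$ is admissible with $\Theta_F=0$, and Lemma 1 makes it invariant under all $A_X$. By induction all $A_X$ are diagonal. Now (2) gives $R(v,\bar v)=0$, so $R=0$.

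Write $A_{e_k}e_j=a_{jk}e_j$. The equation $R(e_j,\bar e_k)e_i=0$ is
$$\bar a_{jk}a_{ij}+a_{kj}\bar a_{ik}=0 .$$
Since $a_{kk}=0$, taking $i=k$ gives $\bar a_{jk}a_{kj}=0$. Hence $a_{jk}\ne0$ implies $a_{kj}=0$, and then $A_{e_j}=0$.

So each bracket $[e_j,\bar e_k]=\bar a_{jk}e_j-a_{kj}\bar e_k$ has pure type, and $A$ vanishes on its $(1,0)$-part. Also $A_{[X,Y]}=[A_X,A_Y]=0$. This proves condition 2 of the definition. ∎

We will twice use the classical fact that every automorphism of a complex simple Lie algebra fixes a nonzero vector.

**Lemma 3.** *If $V$ is semisimple and $\mathfrak g_{\mathbb C}$ is abstractly isomorphic to $V\times V$, then $A=0$.*

*Proof.* Assume $V\neq0$. We first find a simple ideal of $\mathfrak g_{\mathbb C}$ inside $V$.

Let $\sigma$ be a simple factor of $V$ of maximal dimension. It occurs $m$ times in $V$, say, and $2m$ times in $\mathfrak g_{\mathbb C}$. Each copy in $V$ projects isomorphically to some of these $2m$ ideals, which we call its support. It projects trivially to all other simple ideals. Different copies commute, so their supports are disjoint.

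Suppose no support is a singleton. Then the supports form a perfect matching of the $2m$ ideals, and each copy is the graph of an isomorphism. The same holds for $\bar V$. The two matchings contain an alternating cycle, possibly of length two. Going around it gives an automorphism of $\sigma$. Take a nonzero fixed vector and add up its successive images around the cycle. The result is a nonzero element of $V\cap\bar V$, a contradiction.

So $V$ contains a simple ideal $F$ of $\mathfrak g_{\mathbb C}$. By (1), $A_Y=0$ for $Y\in F$, and $F$ is admissible. Since $\bar V$ is perfect, its representation on $F$ is traceless, so $\Theta_F=0$. By Lemma 1, all $A_X$ and $A_X^*$ preserve both $F$ and $N$.

The quotient algebra with $(1,0)$-space $V/F\cong N$ therefore has $H\le0$. It satisfies the hypotheses of the lemma, so $A_X|_N=0$ by induction.

For $Y\in F$ and $v\in N$, inequality (4) now reads $|A_vY|^2\le|A_v^*Y|^2$. Taking the trace over $F$ shows that equality holds. Hence every $A_X$ is normal. But the semisimple algebra $V$ is spanned by elements that act nilpotently in every representation. So $A=0$. ∎

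## 4. Excluding Kähler–Einstein quotients

A *KE quotient* of $G$ is an equivariant holomorphic map from $G$ onto a Kähler–Einstein manifold of positive dimension and nonzero Einstein constant, on which $G$ acts by holomorphic isometries.

**Proposition 4.** *Suppose $\mathfrak g$ is unimodular and all its proper unimodular $J$-subalgebras are of diagonal type. Then $G$ has no KE quotient.*

*Proof.* Suppose there is one. Let $\mathfrak f$ be the Lie algebra of the fibre through the identity, and put $F=\mathfrak f^{1,0}$. Let $\Omega$ be the pulled-back Kähler form, and write $\Omega(X,\bar Y)=\sqrt{-1}\,k(X,Y)$. Then $k\ge0$ has kernel $F$. The pulled-back canonical bundle has an invariant unit section, so the Einstein condition gives $\Omega=d\psi$ with $\psi\in\mathfrak g^*$.

The algebra $\mathfrak f$ acts on $\mathfrak g/\mathfrak f$ by $k$-skew-Hermitian maps. Hence $\mathfrak f$ is unimodular, and so of diagonal type. It has no compact simple quotient, so its image in $\mathfrak u(k)$ is abelian.

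The subspace $F$ is admissible. It is invariant under all $A_X^*$ because it defines a holomorphic subbundle. The required basis exists because $\mathfrak f$ is of diagonal type. Comparing (3) for $\mathfrak g$ and for the flat algebra $\mathfrak f$ gives $|(A_YY)^N|^2\le0$ for $Y\in F$.

Choose a **$k$-unitary** basis $(v_a)$ of $N$, and put $\zeta=\sum_aA_{v_a}^*v_a$. Thus $\sum_a[v_a,\bar v_a]=\zeta-\bar\zeta$. We sum (5) over this basis.

*Step 1: the terms $\Theta_F$.* Use the splitting $\mathfrak g_{\mathbb C}=F\oplus\bar F\oplus N\oplus\bar N$. Let $\pi(x)$ and $\kappa(x)$ be the traces of the $F$-block and the $(F\oplus\bar F)$-block of $\operatorname{ad}x$.

For $v\in N$ and $W=A_v^*v$, we have $\Theta_F(v)=2\operatorname{Re}\pi(\bar W)$ and $\kappa(W)=\pi(W)+\overline{\pi(\bar W)}$. Therefore
$$\pi([v,\bar v])=\kappa(W)-\Theta_F(v).$$
By the Jacobi identity, the left side is the trace of the $F$-block of $[\operatorname{ad}v,\operatorname{ad}\bar v]$. We expand this trace in blocks.

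- The terms passing through $F$ cancel.
- The terms passing through $\bar F$ give $\sum b_{ij}\bar b_{ji}=-|b(v)|^2$.
- The terms passing through $N\oplus\bar N$ give
$$-\sum_i\big\langle([\beta_iv,\bar v]+[v,\beta_i\bar v])^{1,0},e_i\big\rangle,$$
where $\beta_i$ is the action of $\operatorname{ad}e_i$ on $\mathfrak g_{\mathbb C}/\mathfrak f_{\mathbb C}\cong N\oplus\bar N$.

The tensor $\sum_av_a\otimes\bar v_a$ is $\mathfrak f$-invariant, so the last terms vanish when summed over $a$. Hence
$$\sum_a\Theta_F(v_a)=\kappa(\zeta)+\sum_a|b(v_a)|^2 .$$

For $X\in V$, unimodularity gives
$$\kappa(X)+\sum_a\big(k([X,v_a],v_a)-k(v_a,A_X^*v_a)\big)=0 .$$
The equation $\sum_ad\Omega(X,v_a,\bar v_a)=0$ is the same identity with $k(X,\zeta)$ in place of $\kappa(X)$. So $\kappa(X)=k(X,\zeta)$, and
$$\sum_a\Theta_F(v_a)\ge k(\zeta,\zeta).\tag{6}$$

*Step 2: completing the square.* Put $D_i=z_i^*$. This is the action of $-\operatorname{ad}\bar e_i$ on $V/F$. It is a complex combination of commuting $k$-skew-Hermitian maps, so it commutes with its $k$-adjoint $D_i^\dagger$.

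For any $B,C\in\operatorname{End}N$ we have $\sum_a\langle BCv_a,v_a\rangle=\sum_a\langle Bv_a,C^\dagger v_a\rangle$. Consequently
$$\sum_a\langle w_iD_iv_a,v_a\rangle=\sum_a\langle w_iv_a,D_i^\dagger v_a\rangle,$$
$$\sum_a\langle z_iv_a,D_i^\dagger v_a\rangle=\sum_a|D_iv_a|^2=\sum_a|D_i^\dagger v_a|^2 .$$
The last equality uses $D_iD_i^\dagger=D_i^\dagger D_i$. Together with (5) and (6), these identities give
$$k(\zeta,\zeta)+\sum_{i,a}|(z_i+w_i-D_i^\dagger)v_a|^2\le0 .$$
Thus $\zeta\in F$ and $w_i=D_i^\dagger-z_i$. It follows that
$$\langle e_i,\zeta\rangle=\sum_a\langle w_iv_a,v_a\rangle=\sum_a\langle D_i^\dagger v_a,v_a\rangle-\sum_a\langle v_a,D_iv_a\rangle=0 .$$
So $\zeta=0$. But then
$$\sqrt{-1}\dim N=\sum_a\Omega(v_a,\bar v_a)=-\psi(\zeta-\bar\zeta)=0,$$
a contradiction. ∎

## 5. The complexified group acts

For $x\in\mathfrak g$, the right-invariant field $x^R$ is a holomorphic Killing field on $G$. Call $(\mathfrak g,J)$ *$\mathbb C$-complete* if every field $Jx^R$ is complete. This property passes to $J$-subalgebras whose connected subgroups are closed.

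We use two published theorems. Here "psh" means plurisubharmonic.

- **Sibony [S].** If a complex manifold has a bounded psh function that is smooth and strictly psh near a point, then it is Kobayashi hyperbolic at that point.
- **Nakajima [N].** A homogeneous Kobayashi hyperbolic manifold is biholomorphic to a homogeneous Siegel domain of the second kind, hence to a bounded homogeneous domain.

**Proposition 5.** *If $G$ has no KE quotient, then $(\mathfrak g,J)$ is $\mathbb C$-complete.*

Step 1 below adapts an idea of Forstnerič [F]. Step 3 uses the twist of a Monge–Ampère foliation, which goes back to Bedford and Burns [BB].

*Proof.* Let $\tau_x:G\to(0,\infty]$ be the forward existence time of $Jx^R$. It is lower semicontinuous. The complex flow $\Phi(t,g)$ of $x^R$ is holomorphic on the set $-\tau_{-x}(g)<\operatorname{Im}t<\tau_x(g)$.

*Step 1: $-\tau_x$ is psh or identically $-\infty$.* Let $\gamma$ be a holomorphic map to $G$ defined near the closed unit disc. Let $f$ be a polynomial with $0<\operatorname{Im}f<\tau_x\circ\gamma$ on the circle. It suffices to prove that $\operatorname{Im}f<\tau_x\circ\gamma$ on the disc.

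Otherwise $(\tau_x\circ\gamma)/\operatorname{Im}f$ attains a minimum $s_0\in(0,1]$ at some point $t_0$. For $0\le s<s_0$, consider the discs
$$\gamma_s(t)=\Phi(sf(t),\gamma(t)).$$
On the circle, $\gamma_s$ and $\gamma_s'$ are bounded uniformly in $s$. By (S) and the maximum principle, $|\gamma_s'|$ is uniformly bounded on the disc. The metric is complete, so all these discs lie in one compact set. But $\gamma_s(t_0)$ leaves every compact set as $s\to s_0$. This contradiction proves the claim.

*Step 2: a foliation.* Suppose some $\tau_x$ is finite somewhere. It decreases at unit rate along the flow of $Jx^R$, so $e^{-\tau_x}$ is a nonconstant bounded psh function.

Let $\mathcal P$ be the set of smooth bounded psh functions on $G$. It is invariant under left translations. By convolution on the left, every bounded psh function is an $L^1_{\rm loc}$ limit of members of $\mathcal P$. So $\mathcal P$ contains a nonconstant function.

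The common kernel of the closed forms $dd^c\phi$, for $\phi\in\mathcal P$, is left-invariant, $J$-invariant and involutive. It is therefore given by a $J$-subalgebra $\mathfrak f$. Let $L$ be its connected subgroup and put $F=\mathfrak f^{1,0}$.

Since $e^\phi\in\mathcal P$, every $\phi\in\mathcal P$ is constant on the cosets $gL$. In particular $L\ne G$. Every bounded psh function is also right $L$-invariant. Indeed, invariance under each element of $L$ holds almost everywhere by approximation, and a psh function equals its essential upper limit at every point.

Taking a finite sum, we find $\phi_0\in\mathcal P$ such that $dd^c\phi_0$ has kernel exactly $\mathfrak f$ at the identity $e$.

*Step 3: the foliation is holomorphic.* Let $y\in\mathfrak f$. The field $Jy^R$ is tangent to $L$, and $\tau_{\pm y}$ are constant on $L$. Hence $\tau_{\pm y}(e)=\infty$. The complex orbit of $y^R$ through $e$ is thus an entire curve. By analyticity it is everywhere tangent to the foliation.

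Trivialize the real normal bundle of the foliation along this curve by the flat Bott connection. The form $dd^c\phi_0$ becomes a constant symplectic form. The image of $T^{0,1}G$ in the complexified normal space is a definite Lagrangian subspace. It varies holomorphically because $[\bar F,\bar V]\subset\bar V$.

We obtain a holomorphic map from $\mathbb C$ to the Siegel disc, which must be constant. Therefore $[\mathfrak f,\bar V]\subset\bar V+F$. So $\mathfrak p=\bar V+F$ is a subalgebra normalized by $L$.

*Step 4: $L$ is closed.* Let $y=Y+\bar Y$ lie in the Lie algebra of the closure of $L$. Then $y$ normalizes $\mathfrak p$, so $W=A_Y^*Y\in F$. As a left-invariant field, $y$ annihilates every $\phi\in\mathcal P$. Hence
$$0\le4\,\partial\bar\partial\phi(Y,\bar Y)=\big(y^2+(Jy)^2+2(W+\bar W)\big)\phi=(Jy)^2\phi .$$
A bounded convex function on $\mathbb R$ is constant, so the right side vanishes. Thus $y\in\mathfrak f$.

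It follows that $\mathfrak p$ makes $G/L$ a homogeneous complex manifold of positive dimension, with $G\to G/L$ holomorphic. The function $\phi_0$ descends and is strictly psh near the base point. By Sibony's theorem and homogeneity, $G/L$ is hyperbolic. By Nakajima's theorem it is a bounded homogeneous domain. Its Bergman metric makes it a KE quotient, contrary to hypothesis. ∎

Suppose now that $(\mathfrak g,J)$ is $\mathbb C$-complete. By Palais' theorem [P], a finite-dimensional Lie algebra generated by complete vector fields integrates to a group action. So the simply connected complex group $G_{\mathbb C}$ acts on $G$, extending the left translations. The stabilizer $P$ of $e$ has Lie algebra $\bar V$. Since $G$ acts simply transitively,
$$G\times P\longrightarrow G_{\mathbb C},\quad(g,\eta)\mapsto g\eta,\quad\text{is a diffeomorphism.}\tag{7}$$

## 6. The solvable case

The next statement does not assume unimodularity.

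**Proposition 6.** *If $\mathfrak g$ is solvable and $\mathbb C$-complete, then it is of diagonal type.*

*Proof.* We use induction on the dimension. Connected subgroups of $G$ are closed, so all proper $J$-subalgebras are of diagonal type.

Triangularize the adjoint representation of $\mathfrak g_{\mathbb C}$ by Lie's theorem, and call the diagonal characters *roots*. For a real character $u$ of $\mathfrak g$, extended complex linearly, put
$$L_u(X,Y)=u(A_Y^*X).$$
By (1), this form is Hermitian, and $L_u=0$ if and only if $u(J[\mathfrak g,\mathfrak g])=0$.

Let $\chi$ be a root, $u=\operatorname{Re}(\chi|_{\mathfrak g})$ and $W=A_X^*X$. Then $\chi(W)=\chi(\bar W)$, so
$$\operatorname{Re}\chi(\bar W)=L_u(X,X).\tag{8}$$
The eigenvalues of $-A_W^*$ are among the numbers $\chi(\bar W)$. If all the forms (8) vanish, Lemma 2 finishes the proof. So assume that $\operatorname{Re}\chi(Jz)>0$ for some root $\chi$ and some $z\in[\mathfrak g,\mathfrak g]$. We derive a contradiction.

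*Step 1: a grading compatible with $J$.* Put $x=Jz$ and $y=x-\sqrt{-1}\,z\in\bar V$. Let $\mathfrak n=[\mathfrak g,\mathfrak g]_{\mathbb C}$, and let $\Sigma$ be the semisimple part of $\operatorname{ad}x$.

The element $y\in x+\mathfrak n$ is conjugate under $\exp\mathfrak n$ to some $x+n_0$ with $n_0\in\mathfrak n\cap\ker\Sigma$. To see this, remove the components in $\operatorname{im}\Sigma$ successively along the lower central series of $\mathfrak n$, using that $\operatorname{ad}x$ is invertible on them. The operator $\operatorname{ad}(x+n_0)-\Sigma$ is strictly triangular and commutes with $\Sigma$. So $\Sigma$ is also the semisimple part of $\operatorname{ad}(x+n_0)$.

Factor the conjugating element as $g\eta$ by (7), and put $y_0=\operatorname{Ad}(\eta)y\in\bar V$. The semisimple part of $\operatorname{ad}y_0$ is the real derivation $\operatorname{Ad}(g)^{-1}\Sigma\operatorname{Ad}(g)$. Replace its eigenvalues by their real parts to obtain a real derivation $D$. Since $D$ is a polynomial in $\operatorname{ad}y_0$, it preserves $\bar V$, and so it commutes with $J$.

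Write $\mathfrak g=\bigoplus\mathfrak g_\beta$ and $V=\bigoplus V_\beta$ for the eigenspace decompositions of $D$. Its largest eigenvalue $\alpha$ is positive. Also $y_0\in\bar V_0$, and $\chi(y_0)=\chi(Jz)$ for every root $\chi$.

For $\beta\neq0$ we have $\mathfrak g_\beta\subset[\mathfrak g,\mathfrak g]$. Hence, for every real character $u$, $L_u(V_\beta,V_{\beta'})=0$ unless $\beta+\beta'=0$. Since $\mathfrak g_0$ is of diagonal type, $L_u$ also vanishes on $V_0$. Thus $L_u$ can only pair $V_{>0}$ with $V_{<0}$.

Our assumption therefore forces $V_{<0}\ne0$. So $\mathfrak g_{\ge0}$ is proper, and hence of diagonal type. It follows that $V_\alpha$ has a unitary basis $(e_j)$ with
$$A_U^*e_j=-\chi_j(\bar U)e_j\qquad(U\in V_0),$$
where the $\chi_j$ are roots. Put $u_j=\operatorname{Re}(\chi_j|_{\mathfrak g})$. Taking $\bar U=y_0$ gives $u_j(Jz)=\alpha$. Therefore
$$L_{u_j}\ne0\quad\text{for every }j.\tag{9}$$

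*Step 2: degenerating the metric.* Let $p:V\to V_\alpha$ be the projection along $V_{<\alpha}$. Let $X(t)\in V$ be the left-trivialized velocity of a holomorphic curve. Holomorphicity gives $\partial_{\bar t}X=A_X^*X$, while $X(0)$ and $Z=\partial_tX(0)$ can be prescribed freely.

The maps $e^{sD}$ integrate to holomorphic automorphisms of $G$. So $\log|e^{s(D-\alpha)}X|^2$ is subharmonic by (S). Letting $s\to\infty$, we see that $\log|pX|^2$ is subharmonic wherever $pX\ne0$.

Take $X=X(0)=a+v$, where $a\in V_\alpha$ is a unit vector and $v\in V_{<\alpha}$. Take also $Z\in V_{<\alpha}$. With $W=A_X^*X$, subharmonicity at $0$ says
$$0\le2\operatorname{Re}\langle p(A_X^*Z+A_W^*X),a\rangle+|pW|^2-|\langle pW,a\rangle|^2.\tag{10}$$
Since $Z$ is arbitrary, $\langle pA_{a+v}^*Z,a\rangle=0$. Subtract the case $v=0$ and vary $a$. This gives
$$pA_v^*Z=0\qquad(v,Z\in V_{<\alpha}).\tag{11}$$

Now take $Z=0$ and $X=X_++X_-$, where $X_+\in V_{>0}$, $X_-\in V_{<0}$ and $pX_+=a=\sum a_je_j$. By (11) and the grading, $pW=0$ and $pA_W^*X=A_{W_0}^*a$. Here $W_0$ is the $V_0$-component of $W$. Using (8), inequality (10) becomes
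$$\operatorname{Re}\sum_j|a_j|^2L_{u_j}(X_+,X_-)\le0 .$$
We may multiply $X_-$ by any complex scalar, so the sum is zero. By homogeneity and continuity it vanishes for all $X_+\in V_{>0}$. Differentiating in $\bar a_j$ gives $a_jL_{u_j}(X_+,X_-)\equiv0$. Hence $L_{u_j}=0$, contradicting (9). ∎

## 7. Proof of Theorem B

Suppose the theorem fails. Let $\mathfrak g$ be a unimodular Hermitian algebra of least dimension that has $H\le0$ and is not of diagonal type. By Propositions 4 and 5, $G$ has no KE quotient and (7) holds.

Let $\mathfrak r$ be the radical, and write $\mathfrak s=\mathfrak g/\mathfrak r=\bigoplus\mathfrak s_i$ with each $\mathfrak s_i$ simple.

*Step 1: matching simple factors.* This topological argument follows the theory of factorizations of compact groups (Onishchik, Ozeki; see [O]).

Let $K\subset G$ and $K'\subset P$ be maximal compact subgroups. By (7) and the conjugacy of maximal compact subgroups, we may choose them inside one maximal compact subgroup $U$ of $G_{\mathbb C}$. All three groups are simply connected, and multiplication $K\times K'\to U$ is a homotopy equivalence. Moreover, $\mathfrak u_{\mathbb C}\cong\mathfrak s_{\mathbb C}$ is a Levi factor of $\mathfrak g_{\mathbb C}$, and $\mathfrak l=\mathfrak k'_{\mathbb C}$ is a Levi factor of $\bar V$.

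In particular $\dim K+\dim K'=\dim U$, and $\pi_3(K)\oplus\pi_3(K')\to\pi_3(U)$ is an isomorphism. Each $\pi_3$ is free abelian with one generator for each simple factor. Choose a nonzero term in the determinant of this isomorphism. It matches the simple ideals of $\mathfrak k_{\mathbb C}$ and $\mathfrak l$ bijectively with those of $\mathfrak s_{\mathbb C}$, so that each projects injectively to its partner. By the dimension count, **each projects isomorphically onto its partner**.

The algebra $\mathfrak k$ projects isomorphically onto a sum $\bigoplus\mathfrak k_i$ with $\mathfrak k_i\subset\mathfrak s_i$. If $\mathfrak s_i$ is compact, then $\mathfrak k_i=\mathfrak s_i$. If $\mathfrak s_i$ is complex, then $\mathfrak k_i$ is a compact real form. In all other cases the matching forces $\mathfrak k_i=0$.

*Step 2: no $\mathfrak s_i$ is compact.* Suppose $\mathfrak s_1$ is compact, and put $\sigma=(\mathfrak s_1)_{\mathbb C}$.

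First assume that the image of $\bar V$ in $\sigma$ is proper. It lies in a maximal subalgebra $\mathfrak m$, which is semisimple or parabolic by Morozov's theorem. By (7), every inner conjugate $\mathfrak m'$ of $\mathfrak m$ satisfies $\mathfrak m'+\overline{\mathfrak m'}=\sigma$. A semisimple $\mathfrak m$ has a conjugate with $\mathfrak m'=\overline{\mathfrak m'}$, so $\mathfrak m$ must be parabolic. The corresponding flag manifold, with its $\mathfrak s_1$-invariant Kähler–Einstein metric, is then a KE quotient. This is impossible.

Hence some simple ideal $\mathfrak l_1$ of $\mathfrak l$ projects onto $\sigma$. Its partner $\sigma'$ differs from $\sigma$, because $\sigma$ is the partner of $(\mathfrak k_1)_{\mathbb C}$. The image of $\mathfrak l_1$ in $\sigma\oplus\sigma'$ is the graph $\Delta$ of an isomorphism. The other simple ideals of $\mathfrak l$ and the radical of $\bar V$ map to zero there. So the image of $\bar V$ is $\Delta$.

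If $\sigma'$ is stable under complex conjugation, then $\Delta+\bar\Delta=\sigma\oplus\sigma'$, so $\Delta\cap\bar\Delta=0$. This contradicts the existence of nonzero fixed vectors for automorphisms of $\sigma$.

Otherwise $\sigma'$ comes from a complex factor of $\mathfrak s$, and the image of $\mathfrak g$ in $\sigma\oplus\sigma'$ is $\mathfrak s_1\oplus\sigma'$. Let $\mathfrak f\subset\mathfrak g$ be the preimage of $\Delta$. It is a proper subalgebra, and it is $J$-invariant because $\bar V$ maps into $\Delta$. Its image is isomorphic to $\mathfrak s_1$, and it acts on $\mathfrak g/\mathfrak f$ through this image, hence tracelessly.

So $\mathfrak f$ is unimodular, and it is of diagonal type by minimality. But it has the compact simple quotient $\mathfrak s_1$, a contradiction.

*Step 3: a complex Levi factor.* By Malcev's conjugacy theorem and (7), after conjugating $\mathfrak l$ in $P$ we may realize $\mathfrak s$ as a Levi factor of $\mathfrak g$ with $\mathfrak l\subset\mathfrak s_{\mathbb C}$. Since $\mathfrak l\cap\bar{\mathfrak l}=0$, we have $\dim_{\mathbb C}\mathfrak l\le\frac12\dim\mathfrak s$.

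On the other hand, Steps 1 and 2 give
$$\dim_{\mathbb C}\mathfrak l=\dim\mathfrak s-\dim\mathfrak k\ge\tfrac12\dim\mathfrak s .$$
So equality holds. Thus every $\mathfrak s_i$ is complex, and $\mathfrak s$ is a $J$-subalgebra with $\mathfrak s^{0,1}=\mathfrak l$.

Now $\mathfrak k_{\mathbb C}\times\mathfrak k_{\mathbb C}\cong\mathfrak s_{\mathbb C}\cong\mathfrak k_{\mathbb C}\times\mathfrak l$, so $\mathfrak s_{\mathbb C}\cong\mathfrak l\times\mathfrak l$. Lemma 3 applies to $\mathfrak s$ and gives $[\mathfrak l,\bar{\mathfrak l}]=0$.

*Step 4: reduction to the solvable case.* Let $\mathfrak r'$ be the radical of $\bar V$. Its image in $\mathfrak s_{\mathbb C}=\mathfrak l\oplus\bar{\mathfrak l}$ is solvable and normalized by $\mathfrak l$. It therefore lies in a Borel subalgebra $\mathfrak b$ of $\bar{\mathfrak l}=\mathfrak s^{1,0}$.

Define a real solvable subalgebra $\mathfrak a$ by
$$\mathfrak a_{\mathbb C}=\mathfrak b+\bar{\mathfrak b}+\mathfrak r_{\mathbb C}.$$
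It contains $(\mathfrak b+\overline{\mathfrak r'})\oplus(\bar{\mathfrak b}+\mathfrak r')$, which has the same dimension. So $\mathfrak a$ is a $J$-subalgebra, and $V=\mathfrak a^{1,0}+\mathfrak s^{1,0}$. Its subgroup is closed, so $\mathfrak a$ is of diagonal type by Proposition 6.

For $Y\in[\mathfrak b,\mathfrak b]$, the operator $A_Y^*$ vanishes on both $\mathfrak a^{1,0}$ and $\mathfrak s^{1,0}$, hence on $V$. The ideal of $\mathfrak s^{1,0}$ generated by $[\mathfrak b,\mathfrak b]$ is all of $\mathfrak s^{1,0}$. Therefore $A_Y=0$ for all $Y\in\mathfrak s^{1,0}$. The operators $A_X^*$ thus form a solvable algebra and preserve a full flag.

In a nontrivial irreducible representation of a semisimple algebra, the images of the elements of a Borel subalgebra span the whole space. Hence
$$[\mathfrak g,\mathfrak g]=\mathfrak s+[\mathfrak a,\mathfrak a].$$
This space is $J$-invariant, so $A_v^*v\in\mathfrak s^{1,0}+[\mathfrak a,\mathfrak a]^{1,0}$ for every $v\in V$. By Lie's theorem, $[\mathfrak a,\mathfrak a]_{\mathbb C}$ acts nilpotently on $\mathfrak g_{\mathbb C}$. Thus $A_{A_v^*v}$ is nilpotent.

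Lemma 2 now shows that $\mathfrak g$ is of diagonal type. This contradiction proves Theorem B. ∎

## 8. Proof of Theorem A

We may assume that $G$ is simply connected. It is unimodular because it has a lattice. Let $h$ be the lift to $G$ of a metric with $H\le0$, and let $\mu$ be the invariant probability measure on $\Gamma\backslash G$. Following Belgun's averaging method [B], put
$$h_0=\int_{\Gamma\backslash G}L_g^*h\;d\mu(\Gamma g).$$
This metric is left-invariant. Averages of functions with subharmonic logarithm again have subharmonic logarithm. So $h_0$ has $H\le0$ by (S); this is Wu's observation [W].

By Theorem B, $h_0$ is of diagonal type, and its Chern connection $\nabla$ is flat. We show that $\nabla h=0$.

Every $(1,0)$-vector extends to a $\nabla$-parallel field $v$ on $G$. This field is holomorphic and has constant $h_0$-length, so its complex orbits are entire curves. Along such an orbit, $h(v,\bar v)$ is subharmonic by (S). It is also bounded, since $\Gamma\backslash G$ is compact. Hence it is constant.

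Thus $(\nabla_vh)(v,\bar v)=0$ for all $v$. Polarizing in an $h_0$-unitary frame gives
$$\nabla_ih_{k\bar l}=-\nabla_kh_{i\bar l},\qquad\nabla_{\bar j}h_{k\bar l}=-\nabla_{\bar l}h_{k\bar j}.$$
Put $f=\operatorname{tr}_{h_0}h$, and sum over repeated indices. Mixed covariant derivatives commute, because the curvature and the mixed torsion vanish. Therefore
$$\nabla_i\nabla_{\bar i}h_{k\bar l}=\nabla_{\bar l}\nabla_kf,\qquad\nabla_{\bar l}h_{l\bar k}=-\nabla_{\bar k}f .$$

Since $G$ is unimodular and $\sum_iA_{e_i}^*e_i=0$, every $\nabla$-divergence has integral zero on $\Gamma\backslash G$. Integrating by parts twice,
$$\int|\nabla^{0,1}h|^2=-\int(\nabla_{\bar l}\nabla_kf)\,h_{l\bar k}=\int\nabla_kf\;\nabla_{\bar l}h_{l\bar k}=-\int|\partial f|^2 .$$
So $\nabla^{0,1}h=0$, and by conjugation $\nabla h=0$. Hence the flat connection $\nabla$ is also the Chern connection of $h$. ∎
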